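\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\f{\varphi}
\def\e{\varepsilon}
\def\lra{\longrightarrow}
\def\tensor{\otimes}
\def\isom{\simeq}

\def\C{\mathbb C}
\def\P{\mathbb P}
\def\W{\mathbb W}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\K{\mathcal K}
\def\NN{\mathcal N}
\def\O{\mathcal O}
\def\X{\mathcal X}
\def\Y{\mathcal Y}
\def\g{\mathfrak g}
\def\sll{\mathfrak{sl}}
\def\End{{\mathcal End}}
\def\T{{\scriptscriptstyle \operatorname{T}}}

\def\H{\operatorname{H}}
\def\h{\operatorname{h}}
\def\M{\operatorname{M}}
\def\J{\operatorname{J}}
\def\CH{\operatorname{CH}}
\def\Pf{\operatorname{Pf}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\Ker{\operatorname{Ker}}
\def\Sym{\operatorname{Sym}}
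\def\tr{\operatorname{tr}}
\def\at{\operatorname{at}}
\def\ad{\operatorname{ad}}
\def\id{\operatorname{id}}
\def\dd{\operatorname{d}\!}

\newcommand{\noi}{\noindent}

\begin{document}

\title[Pfaffian bundles on a quartic threefold]
{on the moduli space of Pfaffian bundles on a quartic threefold and its Abel--Jacobi map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the seven-dimensional moduli space of Pfaffian representations of a general
complex quartic threefold is irreducible.
We show that the Abel--Jacobi map sends it birationally onto a subvariety of the intermediate Jacobian.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\noi
This paper takes up the moduli space introduced by Iliev and Markushevich in \cite{im-quartic}.
Let $X \subset \P^4 = \P^4(\C)$ be a smooth quartic threefold.
If its equation is the Pfaffian of a skew-symmetric $8 \times 8$-matrix $\f$ of linear forms,
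then the cokernel of $\f$ is a stable bundle of rank $2$ on $X$.
We call such bundles \emph{Pfaffian}. They are the Ulrich bundles of rank $2$ on $X$,
and they form an open subset $\M_X$ of the moduli space of stable bundles with $c_1 = 3$, $c_2 = 14$.
Once a base point $E_0$ is chosen, the Abel--Jacobi invariant of $c_2(E) - c_2(E_0)$ defines a morphism
\[
\alpha_X \colon \M_X \lra \J(X)
\]
to the intermediate Jacobian, an abelian variety of dimension $30$.

\begin{theorem}
\label{1.1}
Let $X$ be a general quartic threefold. Then $\M_X$ is irreducible and $\alpha_X$ is birational
onto its image. A general bundle in $\M_X$ is determined among all Pfaffian bundles on $X$
by its second Chern class in $\CH^2(X)$.
\end{theorem}

\noi
The first assertion is proved at \ref{3.3} and the others at \ref{5.2}.
The sections of Pfaffian bundles vanish on half-canonical curves of degree $14$ and genus $15$.
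It follows that these curves form an irreducible family on $X$, and that the general fibre
of the Abel--Jacobi map of this family is a single $\P^7$.

For the cubic threefold the corresponding picture is complete.
Markushevich and Tikhomirov \cite{mt} showed that the Abel--Jacobi map is \'etale,
Iliev and Markushevich \cite{im-cubic} showed that it has degree $1$,
and Druel \cite{druel} identified the compactified moduli space with a blow-up of the
intermediate Jacobian.
For a general quartic, it is proved in \cite{im-quartic} that $\M_X$ is non-empty, smooth,
of dimension $7$, and that $\alpha_X$ is quasi-finite and unramified.
That paper determines neither the number of components of $\M_X$ nor the degree of $\alpha_X$,
and to our knowledge both have remained unknown.
Later work dealt with existence. Brambilla and Faenzi \cite{bf} found Pfaffian bundles
on the smooth quartics containing a line with normal bundle $\O \oplus \O(-1)$,
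and Ciliberto, Flamini and Knutsen \cite{cfk} found a seven-dimensional component of $\M_X$
on every smooth quartic.

For the irreducibility we attach to four disjoint lines a matrix whose Pfaffian is identically zero.
The first order variations of its Pfaffian are exactly the quartics through the four lines.
This allows us to transfer irreducibility from the curve of lines on $X$ to $\M_X$.
The idea of reaching Pfaffian bundles from degenerate objects built out of lines is due to \cite{bf}.
Limits of determinants near a matrix with zero determinant were used in \cite{lmr}.

For the birationality we let $X$ vary and we reconstruct $E$ from the infinitesimal invariant of $c_2(E)$.
This invariant is due to Griffiths and Green. We use it in the form of a cycle class,
following Voisin, cf. chapter 7 of \cite{voisin}.
Collino and Pirola \cite{cp} showed that such an invariant can determine the object
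that produced the cycle, in their case a curve of genus $3$.
For cycles coming from bundles on hypersurfaces it is studied in \cite{ravindra} and,
on quintics, in \cite{small-regularity}.
Our reconstruction uses a coincidence peculiar to degree $4$: the space $\H^{2,1}(X)$ is a quotient
of the space of cubic forms, and the submaximal Pfaffians of $\f$ are also cubic forms.
The invariant yields first the span of these Pfaffians, then a space of $63$ linear syzygies among them,
and finally the bundle.

We do not prove that $\alpha_X$ is injective at every point, and we say nothing about components
of the moduli space that contain no Pfaffian bundle.

\medskip

\noi
{\sc Notations.}
\begin{align*}
S = & \text{ $\C[x_0, \ldots, x_4]$, with graded pieces $S_k$,} \\
W = & \text{ $\C^8$,} \\
\Lambda = & \text{ the $28$-dimensional space of skew-symmetric $8 \times 8$-matrices,} \\
\W = & \text{ $\Lambda \tensor S_1$, the source of the map $\Pf \colon \W \to S_4$,} \\
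\xi \cdot \f = & \text{ $\xi^\T \f + \f \xi$, for $\f \in \W$ and an $8 \times 8$-matrix $\xi$ over $S$,} \\
F(X) = & \text{ the scheme of lines contained in $X$,} \\
\ad(E) = & \text{ the bundle of traceless endomorphisms of $E$,} \\
\at(E) = & \text{ the Atiyah class of $E$,} \\
\H^i_*(\F) = & \text{ the direct sum of the groups $\H^i(\F(k))$, $k \in {\mathbb Z}$.}
\end{align*}
The word \emph{general} always refers to a non-empty Zariski open subset.

\section{The Pfaffian bundles}

\noi
The following facts are contained in \cite{beauville}, theorem B and corollary 2.4.

\begin{prop}
\label{2.1}
Let $X \subset \P^4$ be a smooth quartic with equation $f = 0$. If $\f \in \W$ and $\Pf(\f) = f$,
then the sheaf $E$ defined by
\[
0 \lra 8\O_{\P^4}(-1) \stackrel{\f}{\lra} 8\O_{\P^4} \lra E \lra 0
\]
is a bundle of rank $2$ on $X$ satisfying
\[
\det(E) \isom \O_X(3), \qquad \H^0(E(-1)) = 0, \qquad \H^1_*(E) = \H^2_*(E) = 0.
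\]
Every bundle of rank $2$ with these properties arises in this way.
\end{prop}

\noi
Since $\operatorname{Pic}(X)$ is generated by $\O_X(1)$, the bundle $E$ is stable.
Its Hilbert polynomial shows that $c_2(E)$ has degree $14$.

In the rest of this section we fix $\f$, $f$, $X$, $E$ as above.
For $\psi \in \Lambda$ let $p_\psi \in S_3$ be the derivative of $\Pf(\f + t\psi)$ at $t = 0$.
Consider the $S$-linear map
\[
\mu \colon \Lambda \tensor S \lra S, \qquad \psi \tensor g \longmapsto p_\psi\, g.
\]
Its restriction to $\W$ is the differential of $\Pf$ at $\f$.
Its image is the ideal $I$ generated by the $6 \times 6$-Pfaffians of $\f$.
We have $\mu(\xi \cdot \f) = \tr(\xi) f$, so $f \in I$.
Restricting the resolution of $E$ to $X$ gives the exact sequence
\[
\tag{1}
0 \lra E(-4) \lra 8\O_X(-1) \stackrel{\f}{\lra} 8\O_X \lra E \lra 0.
\]
Let $\e \in \Ext^2_X(E, E(-4)) = \H^2(\End(E)(-4))$ be its class.
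It is known from \cite{krr} that $\H^2_*(\End(E))$ is a cyclic module.
We need the generator and its annihilator, so we include a proof.

\begin{prop}
\label{2.2}
\emph{(i)} For $k \le 2$ we have $\H^0(\End(E)(k)) = S_k \cdot \id$.

\medskip

\noi
\emph{(ii)} For all $k$ the map $g \mapsto g\e$ induces an isomorphism
$S_{k+4}/I_{k+4} \isom \H^2(\End(E)(k))$.
\end{prop}

\begin{proof}
We have $\End(E) \isom E \tensor E(-3) = \O_X \oplus \Sym^2(E)(-3)$,
the first summand being spanned by the identity. We claim that the map
\[
\tag{2}
\Sym^2(W) \tensor S_k \lra \H^0(\Sym^2(E)(k))
\]
is surjective for all $k$. The symmetric square of the resolution of $E$ is a complex
\[
0 \lra {\textstyle \bigwedge^2} W \tensor \O(-2) \lra W \tensor W \tensor \O(-1)
\stackrel{\partial}{\lra} \Sym^2(W) \tensor \O \lra 0
\]
on $\P^4$. Near a point of $X$ the morphism $\f$ is the direct sum of an isomorphism and of
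multiplication by $f$ on a free module of rank $2$.
Hence the complex is exact on the left, the cokernel of $\partial$ is $\Sym^2(E)$,
and the middle homology is a line bundle on $X$, that is a twist of $\O_X$.
As $\H^2_*(\O_X) = 0$, the kernel of $\partial$ has no $\H^2_*$.
Therefore the image of $\partial$ has no $\H^1_*$. This proves the claim, and (i) follows.

Split (1) into two short exact sequences and apply $\Hom(-, E(k))$.
Since $E$ has no intermediate cohomology, composition with $\e$ identifies the cokernel of
\[
\Hom(8\O_X(-1), E(k)) \lra \Hom(E(-4), E(k))
\]
with $\Ext^2_X(E, E(k))$.
Because $\f^\T = -\f$, the transpose of the first map in (1) is a twist of the last map,
for a suitable isomorphism $E^*(3) \isom E$. By (i) this isomorphism is unique up to a scalar.
The above cokernel is thus the cokernel of the multiplication map
\[
W \tensor W \tensor S_{k+1} \lra \H^0(E \tensor E(k+1)).
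\]
By (2) the symmetric part contributes nothing.
The skew-symmetric part is the map $\bigwedge^2 W \tensor S_{k+1} \to \H^0(\O_X(k+4))$
given by the Pl\"ucker coordinates of the quotient $E$ of $8\O_X$.
These are, up to signs and a constant, the $6 \times 6$-Pfaffians of $\f$.
As $f \in I$, the cokernel is $S_{k+4}/I_{k+4}$.
\end{proof}

\noi
We say that $\f \in \W$ is \emph{regular} if $\Pf(\f)$ defines a smooth quartic and the differential
of $\Pf$ at $\f$ is surjective, that is $I_4 = S_4$. Put
\[
K = \Ker(\mu \colon \W \to S_4), \qquad \qquad \g = \{ \xi \cdot \f, \ \xi \in \sll_8(\C) \} \subset K.
\]
For $\psi \in K$ the cokernel of $\f + t\psi$, $t^2 = 0$, is a first order deformation of $E$
on the fixed threefold $X$. We denote by $\kappa(\psi) \in \H^1(\End(E))$ its Kodaira--Spencer class.
We identify $\H^3(\O_X(-1)) = \H^3(\omega_X)$ with $\C$.

\begin{prop}
\label{2.3}
Assume that $\f$ is regular. Then the maps $\Lambda \to I_3$, $\psi \mapsto p_\psi$, and
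$\sll_8(\C) \to \g$, $\xi \mapsto \xi \cdot \f$, are isomorphisms. The formula
\[
K/\g \times S_3/I_3 \lra \C, \qquad (\psi, g) \longmapsto \tr(\kappa(\psi)\, g\e),
\]
defines a perfect pairing of vector spaces of dimension $7$.
\end{prop}

\begin{proof}
By \ref{2.2} and Serre duality the bundle $\End(E)$ has $\h^0 = 1$ and $\h^2 = \h^3 = 0$.
The Riemann--Roch formula gives
\[
\chi(\End(E)) = 4 - \tfrac{1}{2} \deg(4c_2(E) - c_1(E)^2) = 4 - \tfrac{1}{2}(56 - 36) = -6,
\]
so $\h^1(\End(E)) = 7$. The Serre dual of $\H^1(\End(E))$ is $\H^2(\End(E)(-1)) \isom S_3/I_3$.
Thus $\dim(I_3) = 35 - 7 = 28$, which gives the first isomorphism.

Elements of $\g$ give trivial deformations. Conversely, assume that $\kappa(\psi) = 0$.
A trivialisation of the deformation lifts to the resolutions, so there are constant matrices
$\xi$, $\eta$ such that $\psi = \xi^\T \f + \f \eta$. Then
\[
\psi = \tfrac{1}{2}(\psi - \psi^\T) = \tfrac{1}{2}(\xi + \eta) \cdot \f,
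\]
and $\tr(\xi + \eta) = 0$ because $\mu(\psi) = 0$. Hence $K/\g$ injects into $\H^1(\End(E))$.
We have $\dim(K) = 140 - 70 = 70$ and $\dim(\g) \le 63$.
It follows that $\dim(\g) = 63$ and that $K/\g \isom \H^1(\End(E))$.
The pairing in the statement is now the Serre duality pairing.
\end{proof}

\noi
The subspace $\g \subset \Lambda \tensor S_1$ determines the bundle even if we forget
that the elements of $\Lambda$ are matrices.

\begin{prop}
\label{2.4}
Let $\f$, $\f'$ be regular matrices with the same Pfaffian and let $E$, $\g$ and $E'$, $\g'$
be the associated objects. Assume that $(u \tensor \id)(\g) = \g'$ for some linear automorphism
$u$ of $\Lambda$. Then $E \isom E'$.
\end{prop}

\begin{proof}
Let $R$ be the kernel of the multiplication map $\g \tensor S_1 \to \Lambda \tensor S_2$.
By \ref{2.3} we may view $R$ as the space of traceless matrices $\xi$ of linear forms
satisfying $\xi^\T \f + \f \xi = 0$. We claim that
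\[
R = \{ s\f, \ \text{$s$ a constant symmetric matrix} \}.
\]
The matrices on the right belong to $R$. Given $\xi \in R$, the pair $(\xi^\T, -\xi)$ is a morphism
from the resolution of $E$ to the resolution of $E(1)$.
By \ref{2.2}(i) it induces on $E$ the multiplication by a linear form $\ell$.
Hence there is a constant matrix $s$ such that
\[
\xi^\T - \ell \id = \f s, \qquad \qquad -\xi - \ell \id = s \f.
\]
Adding the transpose of the first relation to the second we get $-2\ell \id = (s - s^\T)\f$.
Taking determinants we see that $f^2$ divides $\ell^8$, so $\ell = 0$.
Thus $s$ is symmetric and $\xi = -s\f$, as claimed.

The inclusion $R \subset \g \tensor S_1$ defines a morphism $R \tensor \O_X(-1) \to \g \tensor \O_X$,
given at a point $x$ by $s \mapsto s\f(x)$.
A symmetric matrix $s$ satisfies $s\f(x) = 0$ if and only if it belongs to $\Sym^2(\Ker \f(x))$.
In view of (1), the kernel of our morphism is $\Sym^2(E)(-7) \isom \ad(E)(-4)$.
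This construction is compatible with $u$, so there is an isomorphism $a \colon \ad(E) \to \ad(E')$.

Both bundles carry the trace form. Let $a^*$ be the adjoint of $a$.
The element $a^* a$ is invertible in the finite-dimensional algebra of endomorphisms of $\ad(E)$,
so there is a polynomial $b$ in $a^* a$ such that $b^2 = (a^* a)^{-1}$. Then $ab$ is an isometry.
It identifies the bundles of isotropic conics, which are $\P(E)$ and $\P(E')$.
Thus $E'$ is a twist of $E$. The determinants being equal, $E' \isom E$.
\end{proof}

\section{The matrices attached to four lines}

\noi
Let $\Theta$ be the set of triples $\theta = (k_1, k_2, k_3)$ of vectors of linear forms
$k_i = (y_i, u_i, v_i)$ such that the ideals
\[
I_{L_0} = (y_1, y_2, y_3), \qquad \qquad I_{L_i} = (y_i, u_i, v_i), \quad i = 1, 2, 3,
\]
define four pairwise disjoint lines $L_0, L_1, L_2, L_3$.
It is an open subset of an affine space. It is non-empty: choose independent forms $y_i$
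and a general line $L_i$ in each hyperplane $y_i = 0$.
We identify $W$ with the hyperplane of $\C^3 \oplus \C^3 \oplus \C^3$ on which
the first coordinates of the three components add up to zero.
Let $\f_\theta \in \W$ be the restriction to $W$ of the skew-symmetric form
\[
\tag{3}
\big( (w_1, w_2, w_3), (w_1', w_2', w_3') \big) \longmapsto \sum_{i=1}^3 \det(k_i, w_i, w_i').
\]

\begin{prop}
\label{3.1}
For $\theta \in \Theta$ we have $\Pf(\f_\theta) = 0$.
The image of the differential of $\Pf$ at $\f_\theta$ is the space of quartic forms vanishing
on $L_0 \cup L_1 \cup L_2 \cup L_3$. This space has dimension $50$.
\end{prop}

\begin{proof}
Let $x$ be a point outside the four lines. We view $k_i(x)$ as a vector in the $i$-th summand.
The kernel of (3) at $x$ has basis $k_1(x), k_2(x), k_3(x)$.
It is not contained in $W$, because some $y_i(x)$ is non-zero.
Hence $\f_\theta(x)$ has rank $6$ and its kernel is the intersection of this space with $W$.
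The Pl\"ucker vector of the kernel is
\[
y_1\, k_2 \wedge k_3 + y_2\, k_3 \wedge k_1 + y_3\, k_1 \wedge k_2.
\]
The $6 \times 6$-Pfaffians of $\f_\theta$, suitably signed, also form a Pl\"ucker vector for the kernel.
Both vectors have cubic entries and neither vanishes outside the four lines,
so they differ by a non-zero constant. The image of the differential is therefore the part
of degree $4$ of the ideal
\[
N = y_1 I_{L_2} I_{L_3} + y_2 I_{L_1} I_{L_3} + y_3 I_{L_1} I_{L_2}.
\]
The elements of $N$ vanish on the four lines.

Conversely, let $f$ be a quartic form vanishing on the four lines.
For $\{ i, j, k \} = \{ 1, 2, 3 \}$ let $\Pi_k$ be the plane $y_i = y_j = 0$.
The plane $\Pi_3$ contains $L_0$ and meets $L_1$, $L_2$ at distinct points $P_1$, $P_2$ outside $L_0$.
Thus the restriction of $f$ to $\Pi_3$ is $y_3 c$, where $c$ is a cubic form vanishing at $P_1$ and $P_2$.
In degree at least $2$ the intersection of the ideals of two distinct points in a plane equals their product.
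Hence we can subtract from $f$ an element of $y_3 I_{L_1} I_{L_2}$ so as to make it vanish on $\Pi_3$.
This does not alter $f$ on $\Pi_1$ or on $\Pi_2$.
Treating the other two planes in the same way we reduce to the case
\[
f = y_2 y_3 q_1 + y_1 y_3 q_2 + y_1 y_2 q_3, \qquad q_i \in S_2.
\]
On $L_1$ the forms $f$ and $y_1$ vanish, while $y_2$, $y_3$ are linearly independent.
So $q_1 \in I_{L_1}$ and $y_2 y_3 q_1 \in y_2 I_{L_1} I_{L_3}$.
By symmetry the other two terms are also in $N$, so $f \in N$.

The product of the ideals of three of the lines restricts onto the space of all cubic forms
on the fourth line. Therefore the four lines impose $4 \cdot 5$ independent conditions on $S_4$.
\end{proof}

\noi
Since $\Pf(\f_\theta) = 0$, the formula
\[
\Phi(\theta, \psi, t) = t^{-1} \Pf(\f_\theta + t\psi)
\]
defines a morphism $\Phi \colon \Theta \times \W \times {\mathbb A}^1 \to S_4$.
Its restriction $\Phi_0 \colon \Theta \times \W \to S_4$ to $t = 0$ sends $(\theta, \psi)$
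to the derivative of $\Pf$ at $\f_\theta$ in the direction $\psi$.

Let $Q$ be the set of quadruples $(L_0, \ldots, L_3)$ of pairwise disjoint lines such that
the three hyperplanes spanned by $L_0$ and $L_i$ are linearly independent.
It is open in the fourth power of the Grassmannian of lines, so it has dimension $24$.
Let $\Sigma \subset Q \times S_4$ be the set of pairs in which the quartic contains the four lines.
By \ref{3.1} it is a vector bundle of rank $50$ over $Q$.

\begin{prop}
\label{3.2}
The morphism $\Phi_0$ is dominant and its general fibre is irreducible.
\end{prop}

\begin{proof}
To lift a point of $Q$ to $\Theta$ we choose an equation $y_i$ for each of the three hyperplanes
and complete it to a basis of the linear forms vanishing on $L_i$.
Thus $\Theta \to Q$ is a fibre bundle with smooth irreducible fibres.
In view of \ref{3.1}, $\Phi_0$ factors through a smooth surjective morphism
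$\Theta \times \W \to \Sigma$ with irreducible fibres.
It is enough to prove both assertions for the projection $\Sigma \to S_4$.
Its fibre over the equation of a quartic $X$ is $Q \cap F(X)^4$.

Fix a point of $Q$ and one of its lines $L$, with equations $z_1, z_2, z_3$.
If $X$ has equation $\sum z_j c_j = 0$, then the tangent space to $F(X)$ at $L$ is the kernel of
\[
(c_1, c_2, c_3) \colon \H^0(\O_L(1))^3 \lra \H^0(\O_L(4)).
\]
Taking the $c_j$ in the product of the ideals of the other three lines we can prescribe
their restrictions to $L$ arbitrarily. For the restrictions $s^3, s^2 t, t^3$ the kernel has dimension $1$.
Consequently, for a general quartic through the four lines, $F(X)$ has dimension at most $1$ at each of them.
So $\Sigma \to S_4$ has a fibre of local dimension at most $4$.
As $\dim(\Sigma) = 74$ and $\dim(S_4) = 70$, this map is dominant.

For a general quartic threefold $F(X)$ is a smooth connected curve, cf. \cite{bv}.
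Its fourth power is irreducible, and so is the non-empty open subset $Q \cap F(X)^4$.
\end{proof}

\begin{prop}
\label{3.3}
For general $f \in S_4$ the fibre $\Pf^{-1}(f)$ is non-empty, irreducible, and consists of regular matrices.
In particular, for a general quartic $X$ the moduli space $\M_X$ is a smooth irreducible variety
of dimension $7$.
\end{prop}

\begin{proof}
Let $\Bbbk$ be the function field of the affine space $S_4$.
By means of $\Phi$ we embed it in the function field of $\Theta \times \W \times {\mathbb A}^1$.
Let $\Bbbk'$ be the algebraic closure of $\Bbbk$ in this field and let $A$ be the local ring
of the divisor $t = 0$. Since $\Phi_0$ is dominant, $A$ contains $\Bbbk$.
Being integrally closed, $A$ contains $\Bbbk'$.
Hence $\Bbbk'$ embeds over $\Bbbk$ in the residue field of $A$, which is the function field
of $\Theta \times \W$. By \ref{3.2} the field $\Bbbk$ is algebraically closed in the latter.
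Thus $\Bbbk' = \Bbbk$.

Put $D_t = \operatorname{diag}(t^{-1}, 1, \ldots, 1)$. The morphism
\[
\Theta \times \W \times \C^* \lra \W, \qquad (\theta, \psi, t) \longmapsto D_t (\f_\theta + t\psi) D_t,
\]
is surjective and its composition with $\Pf$ is $\Phi$.
It follows that $\Pf$ is dominant and that $\Bbbk$ is algebraically closed in the function field of $\W$.
This means that the general fibre of $\Pf$ is irreducible.
By generic smoothness all its points are regular.
The space $\M_X$ is the image of this fibre.
We saw at \ref{2.3} that $\h^1(\End(E)) = 7$ and $\h^2(\End(E)) = 0$ at all its points.
\end{proof}

\begin{remark}
\label{3.4}
The same construction applies to singular quartics.
Assume that $X$ is any quartic, with equation $f = 0$, containing a quadruple from $Q$,
and that $F(X)$ has dimension $1$ at each of the four lines. Then $f$ is a Pfaffian.
Indeed, at a point lying over the quadruple $\Phi_0^{-1}(f)$ has codimension $70$ in $\Theta \times \W$,
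while every component of $\Phi^{-1}(f)$ has codimension at most $70$ in
$\Theta \times \W \times {\mathbb A}^1$. So $\Phi^{-1}(f)$ has a point with $t \neq 0$.
\end{remark}

\section{The infinitesimal invariant}

\noi
Let $Z$ be a smooth variety and let $\rho \colon Z \to S_4$ be a morphism whose values define
smooth quartics. Let $\X \subset \P^4 \times Z$ be the corresponding family.
Fix $z \in Z$, let $X$ be the fibre over $z$ and let $T$ be the tangent space to $Z$ at $z$. Put
\[
\K = \Ker(T \tensor S_3 \lra S_7), \qquad \tau \tensor g \longmapsto g \, \dd \rho(\tau).
\]
The bundle $T_{\X}|_X$ is the kernel of the natural map
$T_{\P^4}|_X \oplus (T \tensor \O_X) \to \O_X(4)$.
Thus every $\zeta \in \K$ defines a section $(0, \zeta)$ of $T_{\X}|_X(3)$.
Let $\nu \in \H^1(T_X(-4))$ be the class of the normal bundle sequence of $X$ in $\P^4$.
Given $c \in \H^2(\X, \Omega^2_{\X})$, we define $\delta_c(\zeta) \in \C$ as the image of $c$ under the maps
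\[
\H^2(\X, \Omega^2_{\X}) \lra \H^2(\Omega^2_{\X}|_X) \stackrel{\zeta}{\lra} \H^2(\Omega^1_{\X}|_X(3))
\lra \H^2(\Omega^1_X(3)) \stackrel{\nu}{\lra} \H^3(\O_X(-1)).
\]
The linear form $\delta_c$ on $\K$ depends only on $\rho$, $z$ and $c$.

Assume now that $\rho = \Pf \circ\, a$ for a morphism $a \colon Z \to \W$.
The cokernels of the matrices fit into a bundle $\E$ of rank $2$ on $\X$.
We write $\delta_a$ for $\delta_c$ when $c = \tr(\at(\E)^2)$.
Up to a universal non-zero constant this $c$ is the class of the cycle $c_1(\E)^2 - 2c_2(\E)$.
For $\f = a(z)$ we keep the notations of section 2. The map
\[
m \colon T \tensor S_3 \lra \Lambda \tensor S_4, \qquad \tau \tensor g \longmapsto g \, \dd a(\tau),
\]
sends $\K$ to the kernel of $\mu$.

\begin{prop}
\label{4.1}
There is a linear form $\lambda$ on $\Ker(\mu \colon \Lambda \tensor S_4 \to S_7)$,
depending only on $\f$, such that
\begin{align*}
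\lambda(g\psi) & = \tr(\kappa(\psi)\, g\e) && \text{for $\psi \in K$, $g \in S_3$,} \tag{i} \\
\delta_a(\zeta) & = \pm 2 \lambda(m(\zeta)) && \text{for $\zeta \in \K$.} \tag{ii}
\end{align*}
The sign depends only on conventions.
\end{prop}

\begin{proof}
The total space of the vector bundle $\Lambda \tensor \O_{\P^4}(1)$ carries a tautological
skew-symmetric matrix. Let $\Y$ be the locus where this matrix has rank exactly $6$.
It is smooth over $\P^4$, and the cokernel of the matrix is a bundle $\F$ of rank $2$ on $\Y$.
Evaluating $a$ at the points of $\X$ gives a morphism $j \colon \X \to \Y$ over $\P^4$ such that $j^* \F = \E$.
The restriction of $j$ to $X$ depends only on $\f$. It pulls the relative tangent bundle of $\Y$ back to
\[
\NN = {\mathcal Ker}(\mu \colon \Lambda \tensor \O_X(1) \lra \O_X(4)).
\]
Contraction with the pull-back of $\at(\F)$ is an $S$-linear map
\[
\H^0_*(\NN) \lra \H^1_*(\End(E)).
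\]
The Kodaira--Spencer class of a deformation is the component of the Atiyah class in the direction
of the base, cf. section 10.1 of \cite{hl}. Hence, with suitable signs, this map agrees on $K$
with $\kappa$, and we denote it by the same letter.
An element $\sigma \in \Lambda \tensor S_4$ killed by $\mu$ defines a section of $\NN(3)$. We put
\[
\lambda(\sigma) = \tr(\kappa(\sigma)\, \e) \in \H^3(\O_X(-1)).
\]
Formula (i) follows from the $S$-linearity of $\kappa$.

The differential of $j$ sends the section $(0, \zeta)$ to the section $m(\zeta)$ of $\NN(3)$.
By functoriality, the contraction of $\at(\E)|_X$ with $\zeta$ is $\kappa(m(\zeta))$.
Contraction is a derivation and the trace is cyclic, so the image of $\tr(\at(\E)^2)$
in $\H^2(\Omega^1_X(3))$ is
\[
\pm 2 \tr(\kappa(m(\zeta)) \at(E)).
\]
It remains to multiply by $\nu$. Let $i$ be the inclusion of $X$ in $\P^4$.
According to \cite{km}, theorem 3.2, the product of $\at(E)$ and $\nu$ is the linkage class of $E$,
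that is the last morphism in the triangle
\[
E(-4)[1] \lra \operatorname{L}\! i^* i_* E \lra E \lra E(-4)[2].
\]
The object $\operatorname{L}\! i^* i_* E$ is the complex $8\O_X(-1) \to 8\O_X$ given by $\f$,
so the linkage class is $\pm \e$. This proves (ii).
\end{proof}

\noi
The next proposition says that $\lambda$ vanishes on the Koszul relations among the Pfaffians.
It can be deduced from the resolution found in \cite{jp}. We give a direct calculation.

\begin{prop}
\label{4.2}
For $\psi, \chi \in \Lambda$ and $\ell \in S_1$ we have
$\lambda(\chi \tensor \ell p_\psi) - \lambda(\psi \tensor \ell p_\chi) = 0$,
in the sense that $\lambda$ vanishes on the element $\ell(p_\psi \chi - p_\chi \psi)$ of $\Ker(\mu)$.
\end{prop}

\begin{proof}
The skew-symmetric matrix $P = \Pf(\f) \f^{-1}$ is a cubic polynomial function of the entries of $\f$.
Let $P_\psi$ be its derivative in the direction $\psi$, a matrix with entries in $S_2$.
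Differentiating the relation $\f P = \Pf(\f) \id$ we get $\f P_\psi = p_\psi \id - \psi P$.
For $\xi = P_\psi \chi - P_\chi \psi$ this gives
\[
\f \xi = (p_\psi \chi - p_\chi \psi) + (\chi P \psi - \psi P \chi).
\]
The first bracket is skew-symmetric and the second is symmetric. Hence
\[
\xi \cdot \f = \f \xi - (\f \xi)^\T = 2(p_\psi \chi - p_\chi \psi).
\]
Applying $\mu$ we find $\tr(\xi) f = 0$, so $\xi \in \sll_8(\C) \tensor S_2$.
Thus $\ell(p_\psi \chi - p_\chi \psi)$ is a sum of products of cubic forms with elements of $\g$.
Since $\kappa$ vanishes on $\g$, the conclusion follows from \ref{4.1}(i).
\end{proof}

\begin{prop}
\label{4.3}
Let $a, a' \colon Z \to \W$ be morphisms such that $\Pf \circ\, a = \Pf \circ\, a' = \rho$.
Assume that $\f = a(z)$ and $\f' = a'(z)$ are regular, that the differential of $a$ at $z$ is surjective,
and that $\delta_a = \delta_{a'}$ on $\K$. Then the bundles $E$ and $E'$ defined by $\f$ and $\f'$ are isomorphic.
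\end{prop}

\begin{proof}
Objects attached to $a'$ or to $\f'$ will carry a prime.
We first recover the span of the Pfaffians, then the form $\lambda$, and lastly the space $\g$.

Let $T_0 \subset T$ be the kernel of $\dd \rho$, so that $T_0 \tensor S_3 \subset \K$.
By \ref{4.1}, for $\tau \in T_0$ and $g \in S_3$ we have
\[
\tr(\kappa(\dd a(\tau))\, g\e) = \tr(\kappa'(\dd a'(\tau))\, g\e').
\]
As $\dd a(T_0) = K$, proposition \ref{2.3} shows that the left-hand side vanishes for all $\tau$
if and only if $g \in I_3$. The right-hand side vanishes for $g \in I_3'$.
Thus $I_3' \subset I_3$. Both spaces have dimension $28$, so they are equal.

We now use $\psi \mapsto p_\psi$ to replace $\Lambda$ by $I_3$ in all objects attached to $a$,
and we use $\psi \mapsto p'_\psi$ to do the same for $a'$.
Both $\mu$ and $\mu'$ become the multiplication map $I_3 \tensor S \to S$.
In particular $K = K'$, and $\lambda$, $\lambda'$ are defined on the same space. Let
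\[
\sigma = \sum_j q_j \tensor h_j \in I_3 \tensor S_4, \qquad \qquad \sum_j q_j h_j = 0,
\]
be an element of this space. The map $\dd \rho = \mu \circ \dd a$ is surjective,
so we can choose $\tau_j \in T$ such that $\dd \rho(\tau_j) = h_j$.
Then $\zeta = \sum \tau_j \tensor q_j$ belongs to $\K$. Write
\[
\dd a(\tau_j) = \sum_{i=0}^4 p_{ji} \tensor x_i, \qquad p_{ji} \in I_3, \qquad \sum_{i=0}^4 p_{ji} x_i = h_j.
\]
We have
\[
m(\zeta) - \sigma = \sum_{i,j} (p_{ji} \tensor x_i q_j - q_j \tensor x_i p_{ji}).
\]
By \ref{4.2}, $\lambda$ vanishes on each term of this sum. Hence $\delta_a(\zeta) = \pm 2\lambda(\sigma)$.
The same calculation, with the same $\zeta$, gives $\delta_{a'}(\zeta) = \pm 2\lambda'(\sigma)$.
We deduce that $\lambda = \lambda'$.

By \ref{2.3} and \ref{4.1}(i) we have
\[
\g = \{ \psi \in K, \ \lambda(g\psi) = 0 \text{ for all } g \in S_3 \},
\]
and likewise for $\g'$. So $\g = \g'$ inside $I_3 \tensor S_1$.
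The hypothesis of \ref{2.4} is thus fulfilled by the automorphism $u$ of $\Lambda$ defined by
$p'_{u(\psi)} = p_\psi$, and $E \isom E'$.
\end{proof}

\section{The Abel--Jacobi map as a birational morphism}

\noi
To apply \ref{4.3} we need three known results about cycles.

\begin{prop}
\label{5.1}
Let $\X \to Z$ be a family of smooth quartic threefolds over a smooth variety,
and let $\gamma \in \CH^2(\X)$ be a class whose restrictions $\gamma_z$ to the fibres have degree zero.

\medskip

\noi
\emph{(i)} The class $\gamma_z$ is zero if and only if its Abel--Jacobi invariant is zero.

\medskip

\noi
\emph{(ii)} The set of points $z$ where this happens is Zariski closed in $Z$.

\medskip

\noi
\emph{(iii)} If $\gamma_z = 0$ for all $z$, then a positive multiple of $\gamma$ vanishes over
a dense open subset of $Z$.
\end{prop}

\noi
Part (i) holds on every smooth rationally connected projective threefold, cf. \cite{bs}, theorem 1.
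Part (ii) follows from the algebraicity of the zero locus of an admissible normal function,
proved in \cite{bp}, because normal functions defined by algebraic cycles are admissible.
Part (iii) is the spreading principle of \cite{bs}, see also \cite{voisin}, theorem 10.19.

\begin{prop}
\label{5.2}
Let $X$ be a general quartic threefold and let $E \in \M_X$ be general.
If $E' \in \M_X$ satisfies $\alpha_X(E') = \alpha_X(E)$, or equivalently $c_2(E') = c_2(E)$ in $\CH^2(X)$,
then $E' \isom E$. In particular, $\alpha_X$ is birational onto its image.
\end{prop}

\begin{proof}
The equivalence of the two conditions is \ref{5.1}(i).
Let $\W_0 \subset \W$ be the open set of regular matrices.
The fibre product $\W_0 \times_{S_4} \W_0$ is smooth. It carries a family of quartics
with two families of Pfaffian bundles $\E$, $\E'$.
Let $\Gamma$ be the set of its points $(\f, \f')$ at which
\[
c_2(E) = c_2(E') \ \text{ in } \CH^2(X) \qquad \text{and} \qquad E \not\isom E'.
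\]
The first condition is closed by \ref{5.1}(ii).
The second is open because, by stability, it means that $\Hom(E, E') = 0$.
So $\Gamma$ is locally closed.

We claim that the first projection $\Gamma \to \W$ is not dominant. Assume the contrary.
By generic smoothness there is a smooth irreducible subvariety $Z \subset \Gamma$
on which the first projection $a \colon Z \to \W$ has everywhere surjective differential.
Let $a'$ be the second projection and let $\X \to Z$ be the family of quartics. The class
\[
\gamma = (c_1(\E)^2 - 2c_2(\E)) - (c_1(\E')^2 - 2c_2(\E')) \in \CH^2(\X)
\]
vanishes on every fibre. By \ref{5.1}(iii) we may shrink $Z$ so that $\gamma$ becomes a torsion class.
Its image in the complex vector space $\H^2(\X, \Omega^2_{\X})$ is then zero, that is
\[
\tr(\at(\E)^2) = \tr(\at(\E')^2).
\]
Thus $\delta_a = \delta_{a'}$ at any point of $Z$. By \ref{4.3} we get $E \isom E'$,
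contrary to the definition of $\Gamma$. This proves the claim.

Let $B \subset \W$ be the closure of the first projection of $\Gamma$.
Its complement is a dense open subset of $\W$, so it dominates $S_4$.
Together with \ref{3.3} this shows that, for general $f$, the fibre $\Pf^{-1}(f)$ is irreducible,
contained in $\W_0$, and not contained in $B$.
The bundles defined by matrices in $\Pf^{-1}(f) \setminus B$ fill out a dense constructible subset of $\M_X$,
and each of them is the only point in its fibre of $\alpha_X$.
In characteristic zero a generically injective morphism is birational onto its image.
\end{proof}

\noi
Propositions \ref{3.3} and \ref{5.2} prove theorem \ref{1.1}. We end with the consequence for curves.
Since $\H^0(E(-1)) = 0$, a non-zero section of a Pfaffian bundle $E$ vanishes on a curve $C$.
This curve has class $c_2(E)$ and degree $14$, and $\omega_C \isom \O_C(2)$, so its arithmetic genus is $15$.
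Let ${\mathcal H}_X$ be the set of all such curves in the Hilbert scheme of $X$.
According to \cite{im-quartic}, 3.4 and 4.4, for general $X$ the curves coming from a given bundle $E$
form the projective space $\P(\H^0(E)) \isom \P^7$, and the fibres of the Abel--Jacobi map
on ${\mathcal H}_X$ are finite disjoint unions of such spaces.

\begin{prop}
\label{5.3}
For a general quartic threefold $X$ the family ${\mathcal H}_X$ is irreducible.
The fibre of the Abel--Jacobi map through a general curve $C \in {\mathcal H}_X$ is a single $\P^7$.
In other words, the curves of ${\mathcal H}_X$ that are rationally equivalent to $C$ are the zero schemes
of the sections of the bundle defining $C$.
\end{prop}

\begin{proof}
The family ${\mathcal H}_X$ is the image of $\Pf^{-1}(f) \times \P(W)$, which is irreducible by \ref{3.3}.
A general curve comes from a general bundle $E$.
If a curve coming from a bundle $E'$ has the same Abel--Jacobi image, then $\alpha_X(E') = \alpha_X(E)$,
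so $E' \isom E$ by \ref{5.2}.
\end{proof}

\end{document}
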